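\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Part}{\mathrm{Part}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\el}[3]{\langle #1,#2\rangle_{#3}}

\begin{document}

\title{Tight Embeddings of Modular Lattices\\ into Partition Lattices and Their Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lattice embedding is called tight if it preserves covers.
Wild (1993, 2018) studied which finite modular lattices embed tightly into a partition lattice. He obtained necessary conditions and sufficient conditions, and proposed a program for closing the gap between them.
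We give a necessary and sufficient condition, consisting of one rank equation and one dependency for each line of the lattice.
It holds for embeddings into any finite geometric lattice, and it answers Wild's Question~3 affirmatively.
We then prove that tight embeddability into a partition lattice is NP-complete, even for simple modular lattices of breadth two.
Hence the property has no good characterization unless $\mathrm{NP}=\mathrm{coNP}$.
As applications, we show that the least size of a partition representation is NP-hard to compute, and, unconditionally, that no finite list of excluded cover-preserving sublattices describes the tightly embeddable modular lattices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Whitman's theorem~\cite{Whitman} represents every lattice by partitions of a set, and Pudl\'ak and T\r{u}ma~\cite{PT} proved that a finite set suffices for a finite lattice.
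Their construction uses a very large set.
At the other extreme, a lattice of length $d$ needs at least $d+1$ points, and an embedding that attains this bound sends covering pairs to covering pairs.
Embeddings with the latter property are called \emph{tight}.
Every finite distributive lattice has a tight embedding into a partition lattice, by Birkhoff's representation.
This paper concerns the next class, that of finite modular lattices.

A finite modular lattice is described by a geometry on its $\vee$-irreducible elements, called \emph{points}.
Benson and Conway~\cite{BC}, Herrmann and Wild~\cite{HW}, and Herrmann, Pickering, and Roddy~\cite{HPR} developed this description, in which a \emph{base of lines} records the dependencies among the points.
For embeddings into subspace lattices, J\'onsson and Nation~\cite{JN} showed that every finite $2$-distributive modular lattice embeds tightly over any sufficiently large field.

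The corresponding problem for partition lattices was taken up by Wild~\cite{Wild93,Wild18}.
He observed that a tightly embeddable modular lattice must be \emph{thin}, that is, $2$-distributive and without a cover-preserving $M_4$.
He also exhibited a thin lattice of length four that is not tightly embeddable.
In the other direction, he proved embeddability when a base of lines is modeled by the triangles of a graph in a ``circuit-friendly'' way, and he found classes of bases that admit such models.
He further showed that embeddability amounts to the existence of a graph on $d+1$ vertices in which the points below each lattice element form a flat \cite[Theorem 5.4]{Wild18}.
This last condition refers to all elements of the lattice.
The program of \cite{Wild18} seeks a more verifiable one, by strengthening the necessary conditions and weakening the sufficient conditions until they meet.
To our knowledge, neither such a condition nor the complexity of the problem was known.
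For order embeddings of posets into Boolean lattices, the analogous problem is NP-complete; see P\'alv\"olgyi~\cite{Pal}.

We give an exact condition in terms of points and lines, and we show that deciding it is NP-complete.
The sections contain the following results.

\paragraph{Section 2:}
We characterize the tight embeddings of a modular lattice into the lattice of flats of a matroid (Theorem~\ref{thm:criterion}).
For partition lattices, the points must be the edges of a connected graph on $d+1$ vertices in which each line becomes a triangle after the points below its bottom are contracted (Corollary~\ref{cor:graph}).
In particular, circuit-friendliness can be dropped from Wild's sufficient condition, which answers his Question~3 (Corollary~\ref{cor:Q3}).

\paragraph{Section 3:}
We prove that tight embeddability into a partition lattice is NP-complete for simple thin lattices of breadth two (Theorem~\ref{thm:NP}).
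The bound on the breadth is optimal, since lattices of breadth one are chains.
Thus, unless $\mathrm{NP}=\mathrm{coNP}$, no system of efficiently checkable obstructions accounts for all non-embeddable lattices.

\paragraph{Section 4:}
We deduce that the least size of a partition representation is NP-hard to approximate within an additive error of $d^{1-\varepsilon}$ (Theorem~\ref{thm:size}).
We also show, without any complexity assumption, that infinitely many excluded sublattices are needed (Theorem~\ref{thm:excluded}).

\paragraph{Notation}
All lattices and matroids are finite, and $[n]=\{1,\dots,n\}$.
We write $a\prec b$ if $b$ covers $a$, and $h(a)$ for the height of $a$.
The set of $\vee$-irreducible elements other than $0$ is $J$, and $J(a):=\{p\in J\mid p\le a\}$.
For $x\ne0$, let $x_*$ be the meet of the lower covers of $x$.
The lattice of length two with $m$ atoms is $M_m$.
A lattice has \emph{breadth at most two} if, among any three elements, one is below the join of the other two.
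It is \emph{$2$-distributive} if it satisfies
\[
a\wedge(b\vee c\vee e)=(a\wedge(b\vee c))\vee(a\wedge(b\vee e))\vee(a\wedge(c\vee e)).
\]
The partitions of a set $V$, ordered by refinement, form the lattice $\Part(V)$, and $\Part(n):=\Part([n])$.
A cover in $\Part(V)$ merges two blocks.
We identify $\Part(V)$ with the lattice of flats of the cycle matroid of the complete graph on $V$.
A lattice is \emph{tightly embeddable} if it has a tight embedding into some $\Part(V)$.

\section{Point-line criterion}\label{sec:criterion}

This section characterizes tight embeddings by conditions on a base of lines.
Section~\ref{sec:lines} recalls the definitions, Section~\ref{sec:statement} states the criterion and its consequences, and Section~\ref{sec:proofcrit} proves it.
Throughout, $L$ is a modular lattice of length $d$.

\subsection{Modular lattice and base of lines}\label{sec:lines}

The following notion is from \cite{HW,HPR}. In \cite{Wild18} the resulting point-line geometry is called a MoPLS.

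\begin{defn}
An element $x\in L$ is a \emph{line element} if $[x_*,x]\cong M_m$ for some $m\ge3$.
Its lower covers $x_1,\dots,x_m$ are then the atoms of this interval.
A \emph{line} for $x$ is a set $\ell=\{p_1,\dots,p_m\}$ with $p_i\in J(x_i)\setminus J(x_*)$, and its \emph{bottom} is $\underline{\ell}:=x_*$.
A \emph{base of lines} $\Lambda$ consists of one line for each line element.
\end{defn}

We fix an arbitrary base of lines $\Lambda$.

\subsection{Tight embedding and matroid}\label{sec:statement}

Let $M$ be a matroid on $E$, with closure $\cl$ and rank function $\rk$.
For a map $\psi\colon J\to E$, consider the following two conditions:
\begin{description}
\item[(R)] $\rk\,\psi(J)=d$;
\item[(L)] $\psi(s)\in\cl\,\psi\bigl(J(\underline{\ell})\cup\{p,q\}\bigr)$ for every $\ell\in\Lambda$ and all distinct $p,q,s\in\ell$.
\end{description}

\begin{thm}\label{thm:criterion}
\begin{itemize}
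\item[{\rm(1)}] If $\psi$ satisfies {\rm(R)} and {\rm(L)}, then
\begin{equation}\label{eq:phi}
\varphi(a):=\cl\,\psi(J(a))
\end{equation}
defines a tight embedding of $L$ into the lattice of flats of $M$.
Moreover, for $p\in J$ and $a\in L$, we have $\psi(p)\in\varphi(a)$ if and only if $p\le a$.
\item[{\rm(2)}] Every tight embedding $\varphi$ of $L$ into the lattice of flats of $M$ with $\varphi(0)=\cl\,\emptyset$ has the form \eqref{eq:phi} for some $\psi$ satisfying {\rm(R)} and {\rm(L)}.
\end{itemize}
\end{thm}

For graphic matroids we obtain the following criterion.

\begin{cor}\label{cor:graph}
The following conditions are equivalent:
\begin{itemize}
\item[{\rm(a)}] $L$ is tightly embeddable;
\item[{\rm(b)}] $L$ embeds into $\Part(d+1)$;
\item[{\rm(c)}] there is a connected simple graph with $d+1$ vertices and edge set $J$ in which every $\ell\in\Lambda$ becomes a triangle when the edges of $J(\underline{\ell})$ are contracted.
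\end{itemize}
\end{cor}

\begin{proof}
(c) $\Rightarrow$ (b):
Let $\psi$ be the inclusion of the graph into the complete graph on the same vertices.
Connectivity gives (R) and the triangles give (L), so Theorem~\ref{thm:criterion}~(1) applies.

(b) $\Rightarrow$ (a):
Each cover of $L$ lies in a chain of length $d$.
The image of this chain is a maximal chain of $\Part(d+1)$, so the cover is preserved.

(a) $\Rightarrow$ (c):
Let $\varphi\colon L\to\Part(V)$ be tight.
After replacing $V$ by the set of blocks of $\varphi(0)$, we may apply Theorem~\ref{thm:criterion}~(2) to obtain $\psi$.
By the last assertion of (1), the map $\psi$ is injective, so $J$ becomes the edge set of a simple graph of rank $d$.
Let $\ell=\{p_1,\dots,p_m\}$ be the line for $x$.
The flats $\cl(\varphi(x_*)\cup\{\psi(p_i)\})=\varphi(x_i)$ are distinct, and they lie strictly between $\varphi(x_*)$ and $\varphi(x)$.
Hence, after contracting $J(x_*)$, the line is a set of rank two consisting of $m\ge3$ edges, without loops or parallel edges.
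Such a set is a triangle.
Finally, delete the isolated vertices and identify one vertex from each component.
This preserves the cycle matroid and yields a connected graph on $d+1$ vertices.
\end{proof}

Suppose that all lines have three points and that $\psi$ is a bijection onto a simple matroid.
Wild~\cite{Wild18} says that $\psi$ satisfies the \emph{dependency condition of the first kind} if all sets $\psi(\ell)$ are dependent, and that \emph{of the second kind} if all sets $\psi(J(a))$ are flats.
His Question~3 asks whether, for thin lattices, the first implies the second.
Here the rank condition (R) must be retained, as one sees by mapping the atoms of the eight-element Boolean lattice onto a triangle.
The implication was known for circuit-friendly models~\cite{Wild93}. It holds in general.

\begin{cor}\label{cor:Q3}
Suppose that all lines of $L$ have three points.
Let $M$ be a simple matroid of rank $d$ on $E$, and let $\psi\colon J\to E$ be a bijection such that $\psi(\ell)$ is dependent for all $\ell\in\Lambda$.
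Then $\psi(J(a))$ is a flat for every $a\in L$.
\end{cor}

\begin{proof}
A dependent three-element set in a simple matroid is a circuit, so (L) holds.
Since $\psi$ is onto, Theorem~\ref{thm:criterion}~(1) gives $\psi(J(a))=\varphi(a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{sec:proofcrit}

We begin with a standard test for embeddings, which is used again in Section~\ref{sec:NP}.

\begin{lem}\label{lem:square}
Let $\varphi$ be a map from $L$ to a lattice.
Suppose that $a\prec b$ implies $\varphi(a)\prec\varphi(b)$, and that distinct upper covers of any element have distinct images.
Then $\varphi$ is a tight embedding.
\end{lem}

\begin{proof}
The map $\varphi$ is strictly increasing.
We show that it preserves the join and the meet of $a$ and $b$, by induction on $h(a\vee b)-h(a\wedge b)$.
We may assume that $a$ and $b$ are incomparable.
If both cover $a\wedge b$, then both are covered by $a\vee b$.
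In that case $\varphi(a)$ and $\varphi(b)$ are distinct upper covers of $\varphi(a\wedge b)$ and distinct lower covers of $\varphi(a\vee b)$, and we are done.

Otherwise, by symmetry, there is $c$ with $a\wedge b<c<a$.
Put $b':=c\vee b$.
Modularity gives $a\wedge b'=c$, so $b'<a\vee b$.
The induction hypothesis applies to the pairs $(c,b)$ and $(a,b')$, and yields
\begin{align*}
\varphi(a)\vee\varphi(b)&=\varphi(a)\vee\varphi(c)\vee\varphi(b)=\varphi(a)\vee\varphi(b')=\varphi(a\vee b),\\
\varphi(a)\wedge\varphi(b)&=\varphi(a)\wedge\varphi(b')\wedge\varphi(b)=\varphi(c)\wedge\varphi(b)=\varphi(a\wedge b).
\end{align*}
Finally, $\varphi(a)=\varphi(b)$ implies $\varphi(a\wedge b)=\varphi(a\vee b)$, and hence $a=b$.
\end{proof}

The next lemma is a variant of the connectedness of the localizations of a base of lines, which goes back to Herrmann and Wild~\cite{HW}.
We include a proof because our lines are dependent only modulo lower points.

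\begin{lem}\label{lem:generate}
Suppose that $\psi$ satisfies {\rm(L)}, and define $\varphi$ by \eqref{eq:phi}.
If $a\prec b$ and $p\in J(b)\setminus J(a)$, then $\varphi(b)=\cl(\varphi(a)\cup\{\psi(p)\})$.
\end{lem}

\begin{proof}
Put $F(p):=\cl(\varphi(a)\cup\{\psi(p)\})$.
It suffices to show that $F$ is constant on $J(b)\setminus J(a)$.
We use induction on $h(b)$.
If $b\in J$, then $J(b)\setminus J(a)=\{b\}$.
Otherwise, each point of $J(b)\setminus J(a)$ lies below a lower cover $c\ne a$ of $b$.
For such $c$ we have $a\wedge c\prec c$ and $J(c)\setminus J(a)=J(c)\setminus J(a\wedge c)$.
By induction, $F$ takes the constant value $F_c:=\cl(\varphi(a)\cup\varphi(c))$ on this set.
It remains to prove that $F_c=F_{c'}$ for distinct lower covers $c,c'\ne a$ of $b$.
Put $y:=c\wedge c'$.

\emph{Case 1: $y\not\le a$.}
A point of $J(y)\setminus J(a)$ lies below both $c$ and $c'$, so $F_c=F_{c'}$.

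In the remaining cases $y\le a$, and comparing heights gives $y=a\wedge c=a\wedge c'$.

\emph{Case 2: $y\le a$, and $y\not\le e$ for some lower cover $e$ of $b$.}
Then $e\notin\{a,c,c'\}$.
If $c\wedge e\le a$, then $c\wedge e=a\wedge c=y$ by heights, contrary to $y\not\le e$.
Thus $c\wedge e\not\le a$, and likewise $c'\wedge e\not\le a$.
Case~1 gives $F_c=F_e=F_{c'}$.

\emph{Case 3: every lower cover of $b$ is above $y$.}
Then $b_*=y$, and $[y,b]$ has length two and at least three atoms.
So $b$ is a line element.
Its line contains points $p_a,p_c,p_{c'}$ that are below $a,c,c'$, respectively, and not below $y$.
In particular, $p_c,p_{c'}\notin J(a)$.
Since $J(y)\cup\{p_a\}\subseteq J(a)$, condition (L) gives $\psi(p_{c'})\in F(p_c)$ and $\psi(p_c)\in F(p_{c'})$.
Hence $F_c=F_{c'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(1)
By Lemma~\ref{lem:generate}, the rank of $\varphi$ increases by at most one along each cover.
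It is $0$ at the bottom of $L$ and, by (R), it is $d$ at the top.
Every cover lies in a maximal chain, which has length $d$.
Hence the rank increases by exactly one along each cover, and $\varphi$ preserves covers.

Let $p\in J$ with $p\not\le a$, and put $a':=a\vee p_*$.
Since $p\wedge a\le p_*$, modularity gives $p\wedge a'=p_*$.
Thus $p\not\le a'$ and $a'\prec a'\vee p$.
By Lemma~\ref{lem:generate},
\[
\cl(\varphi(a')\cup\{\psi(p)\})=\varphi(a'\vee p)\ne\varphi(a').
\]
So $\psi(p)\notin\varphi(a')$, and therefore $\psi(p)\notin\varphi(a)$.
This proves the last assertion of (1).
It follows that $\varphi(a)$ determines $J(a)$, so $\varphi$ is injective.
By Lemma~\ref{lem:square}, it is a tight embedding.

(2)
For each $p\in J$, choose $\psi(p)\in\varphi(p)\setminus\varphi(p_*)$.
If $p\not\le a$, then $\varphi(p)\cap\varphi(a)=\varphi(p\wedge a)\subseteq\varphi(p_*)$, so $\psi(p)\notin\varphi(a)$.
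Since $\varphi$ preserves covers, we obtain $\varphi(b)=\cl(\varphi(a)\cup\{\psi(p)\})$ whenever $a\prec b$ and $p\in J(b)\setminus J(a)$.
Induction on the height gives \eqref{eq:phi} and (R).
Let $p_i,p_j$ be distinct points of the line $\ell$ for $x$.
The closure of $\psi(J(x_*)\cup\{p_i,p_j\})$ contains $\varphi(x_i)\vee\varphi(x_j)=\varphi(x)$, which contains $\psi(\ell)$.
This is (L).
\end{proof}

\section{Recognition problem}\label{sec:NP}

We now turn to the complexity of the criterion.
A lattice is given by its order relation.

\begin{thm}\label{thm:NP}
It is NP-complete to decide whether a modular lattice is tightly embeddable.
This remains true for simple thin lattices of breadth two.
\end{thm}

Section~\ref{sec:marked} introduces the lattices used in the proof and describes how a tight embedding acts on them.
Section~\ref{sec:reduction} gives the reduction, and Section~\ref{sec:proofNP} verifies it.

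\subsection{Marked lattice}\label{sec:marked}

Write $M_3=\{0,a_1,a_2,a_3,1\}$.
Let $B_N$ be the sublattice of $M_3^N$ consisting of the weakly decreasing sequences.
It is an instance of Schmidt's construction $M_3[D]$~\cite{Schmidt}, with $D$ a chain.
Its elements are
\[
\el{k}{i}{\alpha}:=(\underbrace{1,\dots,1}_{k},\underbrace{a_\alpha,\dots,a_\alpha}_{i-k},0,\dots,0)
\qquad(0\le k\le i\le N,\ \alpha\in[3]).
\]
The element $s_k:=\el{k}{k}{\alpha}$ does not depend on $\alpha$.
The covers of $B_N$ are
\[
\el{k-1}{i}{\alpha}\prec\el{k}{i}{\alpha}\quad(1\le k\le i),\qquad
\el{k}{i-1}{\alpha}\prec\el{k}{i}{\alpha}\quad(0\le k<i).
\]
For $k\in[N]$, the interval $D_k:=[s_{k-1},s_k]$ is isomorphic to $M_3$.
For $1\le k<i\le N$, the \emph{cell} $(\alpha,k,i)$ is the interval $[\el{k-1}{i-1}{\alpha},\el{k}{i}{\alpha}]$.
It has two middle elements, $\el{k}{i-1}{\alpha}$ and $\el{k-1}{i}{\alpha}$.
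These are the only upper covers of its bottom and the only lower covers of its top.
Distinct cells have distinct bottoms and distinct tops.

\begin{defn}
Let $\Gamma$ be a set of cells, called \emph{marked}.
The \emph{marked lattice} $B_N(\Gamma)$ is obtained from $B_N$ by inserting, for each marked cell, a new element whose only lower cover is the bottom of the cell and whose only upper cover is its top.
\end{defn}

Thus each marked cell becomes a copy of $M_3$.
This operation is familiar from planar lattices, where the new element is called an eye~\cite{GK}.

\begin{lem}\label{lem:marked}
$B_N(\Gamma)$ is a thin modular lattice of length $2N$ and breadth two, with $O(N^2)$ elements.
For $\Gamma'\subseteq\Gamma$, it contains $B_N(\Gamma')$ as a cover-preserving sublattice.
It is simple if the graph on $[N]$ with edges $\{k,i\}$, $(\alpha,k,i)\in\Gamma$, is connected.
\end{lem}

\begin{proof}
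Insert the new elements one at a time.
If $t$ is inserted into $[y,x]$, then old joins are unchanged, and for an old element $z$ the join $t\vee z$ equals $t$ if $z\le y$ and $x\vee z$ otherwise.
Meets behave dually.
Old covers remain covers, because $[y,x]$ has length two.
So we obtain a lattice, with the asserted sublattices, length, and size.

The description of the covers shows the following property and its dual:
\begin{itemize}
\item[$(*)$] each element has at most three lower covers, and if it has at least two, then they all cover a common element.
\end{itemize}
Hence the lattice is lower and upper semimodular, and therefore modular~\cite{Birkhoff}.
It has no cover-preserving $M_4$.

Suppose that none of $u,v,w$ is below the join of the other two.
Choose lower covers $c_u\ge v\vee w$, $c_v\ge u\vee w$, and $c_w\ge u\vee v$ of $u\vee v\vee w$.
Then $u\not\le c_u$, $v\not\le c_v$, and $w\not\le c_w$, so these three covers are distinct.
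By $(*)$ we get $u\le c_v\wedge c_w\le c_u$, a contradiction.
Thus the breadth is two.
This implies $2$-distributivity, since $b\vee c\vee e$ always equals one of the three pairwise joins.

The cover $\el{k-1}{i}{\alpha}\prec\el{k}{i}{\alpha}$ is a transpose of $\el{k-1}{k}{\alpha}\prec s_k$ in $D_k$.
The cover $\el{k}{i-1}{\alpha}\prec\el{k}{i}{\alpha}$ is a transpose of $s_{i-1}\prec\el{i-1}{i}{\alpha}$ in $D_i$.
Since $M_3$ is simple, a congruence that collapses some cover collapses some $D_j$.
For the same reason, if $(\alpha,k,i)$ is marked, a congruence collapses $D_k$ if and only if it collapses $D_i$.
The last assertion follows.
\end{proof}

Let $\varphi\colon B_N(\Gamma)\to\Part(V)$ be a tight embedding.
For $u\prec v$, let $\mu(u,v)$ be the unique block of $\varphi(v)$ that is not a block of $\varphi(u)$.
We use two observations.
\begin{description}
\item[(B1)] Suppose that $u\prec v$, $u'\prec v'$, $u\le u'$, $v\le v'$, and $v\not\le u'$. Then $\mu(u,v)\subseteq\mu(u',v')$.
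\item[(B2)] Suppose that $[y,x]\cong M_3$. Then $\varphi(x)$ arises from $\varphi(y)$ by merging three blocks into one block $T$. The images of the three atoms merge the three pairs of these blocks, and $\mu(a,x)=T$ for each atom $a$.
\end{description}
For (B1), note that $\varphi(v)\not\le\varphi(u')$. So the two blocks of $\varphi(u)$ inside $\mu(u,v)$ lie in different blocks of $\varphi(u')$, and in the same block of $\varphi(v')$.
For (B2), the only alternative is that two disjoint pairs of blocks are merged. In that case only two partitions lie strictly between $\varphi(y)$ and $\varphi(x)$.

Apply (B2) to $D_k$.
We obtain a block
\[
T_k=A_k^1\cup A_k^2\cup A_k^3
\]
of $\varphi(s_k)$, where the $A_k^\alpha$ are blocks of $\varphi(s_{k-1})$.
We number them so that $T_k\setminus A_k^\alpha$ is a block of $\varphi(\el{k-1}{k}{\alpha})$.
Put also
\[
R_i^\alpha:=\mu\bigl(\el{0}{i-1}{\alpha},\el{0}{i}{\alpha}\bigr).
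\]

\begin{lem}\label{lem:blocks}
\begin{itemize}
\item[{\rm(1)}] $R_i^\alpha\subseteq T_i\setminus A_i^\alpha$ for all $i$ and $\alpha$.
\item[{\rm(2)}] If $(\alpha,k,i)\in\Gamma$, then $T_k\cup R_i^\alpha$ lies in one block of $\varphi(\el{k}{i}{\alpha})$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By (B1), we have $R_i^\alpha\subseteq\mu(s_{i-1},\el{i-1}{i}{\alpha})=T_i\setminus A_i^\alpha$.

(2) By (B1),
\[
T_k=\mu\bigl(\el{k-1}{k}{\alpha},s_k\bigr)\subseteq\mu\bigl(\el{k-1}{i}{\alpha},\el{k}{i}{\alpha}\bigr),
\qquad
R_i^\alpha\subseteq\mu\bigl(\el{k}{i-1}{\alpha},\el{k}{i}{\alpha}\bigr).
\]
The two blocks on the right coincide, by (B2) for the marked cell.
\end{proof}

\begin{ex}
Let $N=2$, and mark the three cells $(\alpha,1,2)$.
The resulting lattice has $15$ elements.
In a tight embedding, Lemma~\ref{lem:blocks} would give $T_1\subseteq T_2\setminus A_2^\alpha$ for all three values of $\alpha$, which is impossible.
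Wild's non-embeddable thin lattice \cite[Figure 1b]{Wild18} has the same length and the same numbers of points and lines.
The reduction below uses the position of a block among $A^1,A^2,A^3$ as a three-valued variable.
\end{ex}

\subsection{Reduction from exact satisfiability}\label{sec:reduction}

A \emph{colored formula} consists of disjoint sets of variables $X_1,X_2,X_3$, distinguished variables $z_\alpha\in X_\alpha$, and clauses
\[
C_k=(x_{k1},x_{k2},x_{k3})\in X_1\times X_2\times X_3\qquad(k\in[n]).
\]
An \emph{assignment} gives truth values to the variables so that $z_1,z_2,z_3$ are false.
It \emph{satisfies} a clause if exactly one variable of that clause is true.

\begin{lem}\label{lem:colored}
Satisfiability of colored formulas is NP-hard.
\end{lem}

\begin{proof}
We reduce from one-in-three satisfiability without negations, which is NP-complete by Schaefer~\cite{Schaefer}.
For each variable $v$ and each $\alpha$, put two variables $v^\alpha,\bar v^\alpha$ into $X_\alpha$.
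Whenever $\{\alpha,\beta,\gamma\}=[3]$, add the clause with variables $v^\alpha,\bar v^\beta,z_\gamma$.
It says that $v^\alpha$ and $\bar v^\beta$ have different values.
These six clauses hold precisely when $v^1,v^2,v^3$ have one value and $\bar v^1,\bar v^2,\bar v^3$ have the other.
Now replace each original clause $(u,v,w)$ by $(u^1,v^2,w^3)$.
\end{proof}

Fix a colored formula $\Phi$.
Put $X:=X_1\cup X_2\cup X_3$, $\nu:=n+1$, and $N:=\nu+|X|$.
Choose a bijection $\lambda\colon X\to\{\nu+1,\dots,N\}$.
For $K\subseteq[n]$, let $\Gamma_K$ consist of the following cells:
\begin{description}
\item[(G1)] $(\alpha,k,\lambda(x_{k\alpha}))$ for all $k\in K$ and $\alpha\in[3]$;
\item[(G2)] $(\alpha,\nu,\lambda(x))$ for all $\alpha\in[3]$ and $x\in X_\alpha$;
\item[(G3)] $(\alpha,k,\nu)$ for all $k\in K$ and $\alpha\in[3]$ with $x_{k\alpha}=z_\alpha$.
\end{description}
Define $L(\Phi):=B_N(\Gamma_{[n]})$.
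The cells (G1) and (G2) connect every element of $[N]$ to $\nu$.
By Lemma~\ref{lem:marked}, $L(\Phi)$ is a simple thin lattice of breadth two.

\subsection{Proof of Theorem~\ref{thm:NP}}\label{sec:proofNP}

\begin{prop}\label{prop:sound}
If $L(\Phi)$ is tightly embeddable, then $\Phi$ is satisfiable.
\end{prop}

\begin{proof}
Let $\varphi$ be a tight embedding.
We use the notation of Section~\ref{sec:marked} and abbreviate $A^\alpha:=A_\nu^\alpha$.
These three sets are blocks of $\varphi(s_n)$.

First we show that, for each $k\in[n]$, there is a unique $f(k)\in[3]$ with $T_k\subseteq A^{f(k)}$.
Put $i_\alpha:=\lambda(x_{k\alpha})$.
Apply Lemma~\ref{lem:blocks}~(2) to the cells $(\alpha,k,i_\alpha)$ and $(\alpha,\nu,i_\alpha)$.
Both $T_k$ and $T_\nu$ then lie in the block of $\varphi(\el{\nu}{i_\alpha}{\alpha})$ that contains $R_{i_\alpha}^\alpha$.
Since
\[
\el{\nu}{i_1}{1}\wedge\el{\nu}{i_2}{2}=s_\nu,
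\]
they lie in one block of $\varphi(s_\nu)$.
Thus $T_k\subseteq T_\nu$.
As $s_k\le s_n$, the set $T_k$ lies in a single block of $\varphi(s_n)$, and the claim follows.

Next we show that
\begin{equation}\label{eq:consistent}
x_{k\alpha}=x_{k'\alpha}\ \text{ and }\ f(k)=\alpha\quad\Longrightarrow\quad f(k')=\alpha.
\end{equation}
Put $i:=\lambda(x_{k\alpha})$ and $u:=\el{n}{i}{\alpha}$.
By Lemma~\ref{lem:blocks}~(2) for the cells (G1), both $T_k$ and $T_{k'}$ lie in the block of $\varphi(u)$ that contains $R_i^\alpha$.
Since $s_n\le\el{n}{\nu}{\alpha}\le u$, each of the sets $A^\alpha$ and $T_\nu\setminus A^\alpha$ lies in a block of $\varphi(u)$.
If $f(k')\ne\alpha$, then $T_k$ lies in the first set and $T_{k'}$ in the second.
So all of $T_\nu$ lies in one block of $\varphi(u)$, and $\varphi(s_\nu)\le\varphi(u)$.
But $s_\nu\not\le u$, because the $\nu$-th coordinate of $u$ is $a_\alpha$.
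This proves \eqref{eq:consistent}.

Finally, suppose that $x_{k\alpha}=z_\alpha$.
By Lemma~\ref{lem:blocks}~(2) for the cell (G3), the set $T_k\cup R_\nu^\alpha$ lies in one block of $\varphi(\el{n}{\nu}{\alpha})$.
By Lemma~\ref{lem:blocks}~(1), this block is $T_\nu\setminus A^\alpha$.
Hence $f(k)\ne\alpha$.

Declare $x\in X_\alpha$ true if $x=x_{k\alpha}$ for some $k$ with $f(k)=\alpha$.
By the preceding paragraph, the variables $z_\alpha$ are false.
By \eqref{eq:consistent}, $x_{k\alpha}$ is true exactly when $f(k)=\alpha$.
So every clause is satisfied.
\end{proof}

We prove the converse for an arbitrary set of clauses, since this form is needed in Section~\ref{sec:excluded}.

\begin{prop}\label{prop:complete}
If some assignment satisfies $C_k$ for all $k\in K$, then $B_N(\Gamma_K)$ is tightly embeddable.
\end{prop}

\begin{proof}
Fix such an assignment, and define $f\colon[N]\setminus\{\nu\}\to[3]$ as follows.
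For $k\in K$, let $f(k)$ be the position of the true variable of $C_k$.
For $k\in[n]\setminus K$, choose $f(k)$ arbitrarily.
For $x\in X_\alpha$, let $f(\lambda(x))$ be $\alpha$ if $x$ is true, and either of the other two values if $x$ is false.

We construct a graph $G$ from triangles $\Delta_j=\{e_j^1,e_j^2,e_j^3\}$, $j\in[N]$.
The triangle $\Delta_\nu$ has vertices $v_1,v_2,v_3$, and $e_\nu^\alpha$ is the edge opposite $v_\alpha$.
For $j\ne\nu$, the vertices of $\Delta_j$ are $v_{f(j)}$ and two vertices that belong to no other triangle.
If $j=\lambda(x)$ with $x\in X_\alpha$, we name the edges so that $e_j^\alpha$ is incident with $v_{f(j)}$.
All other names are arbitrary.
Let $V$ be the vertex set of $G$.

Let $\varphi(\el{k}{i}{\alpha})$ be the partition of $V$ into the components of the edge set
\[
\Delta_1\cup\dots\cup\Delta_k\cup\{e_{k+1}^\alpha,\dots,e_i^\alpha\}.
\]
The only cycles of $G$ are the triangles $\Delta_j$.
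So this edge set is a flat of rank $k+i$ in the cycle matroid of $G$, and distinct elements of $B_N$ give distinct flats.
Hence $\varphi$ is injective on $B_N$ and preserves covers.

Consider a cell $(\alpha,k,i)\in\Gamma_K$, with bottom $y=\el{k-1}{i-1}{\alpha}$ and top $x$.
We claim that some vertex of $\Delta_k$ and some end of $e_i^\alpha$ lie in one block of $\varphi(y)$.
\begin{itemize}
\item For a cell (G2), we have $k=\nu$, and $v_{f(i)}$ is both a vertex of $\Delta_\nu$ and an end of $e_i^\alpha$.
\item For a cell (G3), we have $i=\nu$ and $f(k)\ne\alpha$, since $z_\alpha$ is false. So the vertex $v_{f(k)}$ of $\Delta_k$ is an end of $e_\nu^\alpha$.
\item For a cell (G1), we have $f(k)=\alpha$ if and only if $x_{k\alpha}$ is true, that is, if and only if $f(i)=\alpha$. So $v_{f(k)}$ and $v_{f(i)}$ are equal or are the two ends of $e_\nu^\alpha$. This edge belongs to the set defining $\varphi(y)$, because $k-1<\nu\le i-1$.
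\end{itemize}
This proves the claim.

The image of one middle element of the cell merges the two blocks of $\varphi(y)$ that meet $\Delta_k$.
The image of the other merges the two blocks that meet $e_i^\alpha$.
These two pairs of blocks are distinct, and by the claim they intersect.
Thus $\varphi(x)$ merges three blocks of $\varphi(y)$, and there is a third partition strictly between $\varphi(y)$ and $\varphi(x)$.
We map the new element of the cell to this partition.

The extended map preserves covers, and distinct upper covers of any element have distinct images.
By Lemma~\ref{lem:square}, it is a tight embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
By Corollary~\ref{cor:graph}, an embedding into $\Part(d+1)$ is a certificate of polynomial size, so the problem is in NP.
The lattice $L(\Phi)$ can be constructed in polynomial time.
By Propositions~\ref{prop:sound} and~\ref{prop:complete}, it is tightly embeddable if and only if $\Phi$ is satisfiable.
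Lemma~\ref{lem:colored} completes the proof.
\end{proof}

\section{Application}\label{sec:app}

We close with two consequences of the construction in Section~\ref{sec:NP}.

\subsection{Minimum size of partition representation}

For a lattice $L$, let $\pi(L)$ be the least $n$ such that $L$ embeds into $\Part(n)$.
This number is finite by \cite{PT}, and it is at least $d+1$ when $L$ has length $d$.

\begin{thm}\label{thm:size}
Fix $\varepsilon>0$.
Given a modular lattice $L$ of breadth two and length $d$, it is NP-hard to distinguish the case $\pi(L)=d+1$ from the case $\pi(L)>d+d^{1-\varepsilon}$.
\end{thm}

\begin{proof}
Let $L_0=L(\Phi)$ have length $d_0$, and put $m:=d_0^{\lceil1/\varepsilon\rceil}$.
Stack $m$ copies of $L_0$, identifying the top of each copy with the bottom of the next.
The resulting lattice $L$ is modular, has breadth two, and has polynomial size.
Its length is $d=md_0$, and $m\ge d^{1-\varepsilon}$.

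Suppose that $L_0$ is tightly embeddable.
Then so is $L_0^m$, by taking a disjoint union of $m$ ground sets.
The sequences $(1,\dots,1,x,0,\dots,0)$ form a cover-preserving sublattice of $L_0^m$ isomorphic to $L$.
So $\pi(L)=d+1$ by Corollary~\ref{cor:graph}.

Suppose that $L_0$ is not tightly embeddable.
Then any embedding of $L$ into $\Part(n)$ fails to preserve some cover in each of the $m$ copies.
Take a maximal chain of $L$ through these $m$ covers.
Its image refines to a chain of length at least $d+m$, so $n\ge d+m+1$.
\end{proof}

\subsection{Excluded sublattices}\label{sec:excluded}

Tight embeddability passes to cover-preserving sublattices, so it can be described by excluding such sublattices.
Thinness excludes the first obstructions.
No finite list completes the description.

\begin{thm}\label{thm:excluded}
For every $r$ there is a simple thin lattice of breadth two that is not tightly embeddable, but in which any $r$ elements lie in a tightly embeddable cover-preserving sublattice.
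Consequently, no finite family of excluded cover-preserving sublattices characterizes tight embeddability, even among thin lattices of breadth two.
\end{thm}

\begin{proof}
Take a cycle of odd length $n>\max(r,2)$, and color its vertices properly with the colors $1,2,3$.
Let $X_\alpha$ consist of $z_\alpha$ and the vertices of color $\alpha$.
For each edge $\{x,y\}$, introduce the clause with variables $x,y,z_\gamma$, where $\gamma$ is the color missing from the edge.
This clause says that $x$ and $y$ have different values.
The resulting formula $\Phi$ is unsatisfiable, while every proper subset of its clauses is satisfiable.

By Proposition~\ref{prop:sound}, $L(\Phi)$ is not tightly embeddable.
Any $r$ of its elements include at most $r$ new elements from the cells (G1) and (G3).
So they lie in $B_N(\Gamma_K)$ for some $K$ with $|K|\le r<n$.
This is a cover-preserving sublattice by Lemma~\ref{lem:marked}, and it is tightly embeddable by Proposition~\ref{prop:complete}.

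Suppose that a finite family characterized tight embeddability by exclusion, and let $r$ bound the sizes of its members.
Then $L(\Phi)$ contains a member of the family as a cover-preserving sublattice.
So does one of the tightly embeddable lattices $B_N(\Gamma_K)$, which is a contradiction.
\end{proof}

\end{document}
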